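\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\title[Approximation of geodesic rays]{Approximation of geodesic rays by $C^{1,1}$ rays in the space of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
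\begin{document}
\begin{abstract}
We ask when a bounded geodesic ray of K\"ahler potentials is a limit of
$C^{1,1}$ rays, and prove three results:
\begin{enumerate}[label=\arabic*.,leftmargin=*,nosep]
\item On every compact K\"ahler manifold, the rays that are not decreasing
limits of $C^{1,1}$ rays are dense.
\item If a nontrivial ray has a bounded volume form at one positive time,
then each of its nonzero Legendre transforms has a positive Lelong number.
\item On every compact Riemann surface, $C^{1,1}$ rays are nevertheless
dense, and some of them are not approximable in the sense of test
configurations.
\end{enumerate}
The first result gives a negative answer to the approximation question in
Darvas's survey \cite[Question~4.4]{Darvas2026}. The third uses the corner
mechanism of Xiao--Yao \cite{XiaoYao2026}: a region of spatial degeneracy
hides a polar set from the ray at every finite time.
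\end{abstract}
\maketitle

\section{Introduction and statement of main results}\label{sec:intro}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of
dimension $n\ge1$. We write
\[
 dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\qquad
 \omega_\varphi=\omega+dd^c\varphi,\qquad V=\int_X\omega^n .
\]
A \emph{bounded geodesic ray} is a family $u=\{u_t\}_{t\ge0}$ in
$\PSH(X,\omega)$, with $|u_t|\le Ct$, such that
$U(x,s)=u_{\operatorname{Re}s}(x)$ is $\pi_X^*\omega$-plurisubharmonic and
\begin{equation}\label{eq:hcma}
 (\pi_X^*\omega+dd^cU)^{n+1}=0
 \qquad\text{on }X\times\{\operatorname{Re}s>0\}.
\end{equation}
The set $\cR$ of these rays carries the chordal metric
\[
 d_1^c(u,v)=\lim_{t\to\infty}t^{-1}d_1(u_t,v_t)
\]
of Darvas--Lu \cite{DarvasLu2020}, where $d_1$ is the metric of
\cite{Darvas2015}. The rays $u_t=ct$ are called \emph{trivial}. We call $u$
a \emph{$C^{1,1}$ ray} if $u_t\in C^{1,1}(X)$ for every $t\ge0$.

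Donaldson \cite{Donaldson1999} conjectured that smooth rays detect the
absence of constant scalar curvature metrics. Chen--Cheng
\cite{ChenCheng2021} proved a version with finite energy rays. To reduce
the gap in regularity, Darvas--Lu \cite[Theorem~1.5]{DarvasLu2020} showed
that a ray with finite K-energy slope is a decreasing limit of rays with
bounded Laplacian. Whether the hypothesis on the K-energy can be dropped is
asked in \cite[Question~4.4]{Darvas2026}: given $u\in\cR$, is there a
sequence $u^k\in\cR$ such that
\begin{equation}\label{eq:question}
 u^k\text{ is a }C^{1,1}\text{ ray},\qquad u^{k+1}\le u^k,\qquad
 d_1^c(u^k,u)\longrightarrow0\,?
\end{equation}

On a polarized manifold, the rays of ample test configurations are
$C^{1,1}$, by Phong--Sturm \cite{PhongSturm2010} and
Chu--Tosatti--Weinkove \cite{CTW2018}. Their decreasing limits are the
\emph{maximal} or \emph{approximable} rays of Berman--Boucksom--Jonsson
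\cite{BBJ2021}; see also \cite{DarvasXia2022}. Li \cite{Li2022} proved that
every ray with finite K-energy slope is approximable. In the polarized case,
therefore, the known positive answers to \eqref{eq:question} all concern
approximable rays. Other rays exist: an example of Darvas, built from a polar
Cantor set, is given in \cite[Example~6.10]{BBJ2021}.

One might try to answer \eqref{eq:question} by showing that every
$C^{1,1}$ ray is approximable. Theorem~\ref{thm:curves} shows that this is
false. We find instead a weaker constraint, which concerns only the first
singularities of the Legendre transform.

\subsection{Failure of decreasing approximation}

Let $\cR_{\rm bv}$ be the set of rays $v\in\cR$ for which there are
$t>0$ and $\Lambda\ge1$ with
\begin{equation}\label{eq:bv}
 \omega_{v_t}^n\le\Lambda\,\omega^n .
\end{equation}
It contains the $C^{1,1}$ rays and the rays with bounded Laplacian.

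\begin{maintheorem}[Compact K\"ahler manifolds]\label{thm:failure}
On every compact K\"ahler manifold of dimension $n\ge1$, the rays
$u\in\cR$ satisfying
\[
 \inf\bigl\{d_1^c(u,v):v\in\cR_{\rm bv},\ v\ge u\bigr\}>0
\]
are dense in $(\cR,d_1^c)$. For such a ray, no sequence satisfies
\eqref{eq:question}.
\end{maintheorem}

Thus the question has a negative answer in every K\"ahler class. The answer
remains negative if $C^{1,1}$ is weakened to a bound on the volume form at a
single positive time, even when the time and the bound depend on $k$.

\subsection{Lelong numbers along regular rays}

The Legendre transform of a ray is
\[
 \hat u_\tau=\inf_{t>0}(u_t-t\tau),\qquad \tau\in\R.
\]
There are thresholds $\tau^-(u)\le\tau^+(u)$ such that $\hat u_\tau=0$
exactly when $\tau\le\tau^-$, and $\hat u_\tau\equiv-\infty$ when
$\tau>\tau^+$. They coincide only for trivial rays. We normalize Lelong
numbers by $\nu(\log|z|^2,0)=1$.

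\begin{maintheorem}[The obstruction]\label{thm:lelong}
There is $c=c(X,\omega)>0$ with the following property. If $v\in\cR$
satisfies \eqref{eq:bv} at a time $t>0$, then
\[
 \sup_{x\in X}\nu(\hat v_\tau,x)\ \ge\
 \frac{c\,t}{1+\log\Lambda}\,\bigl(\tau-\tau^-(v)\bigr),
 \qquad \tau^-(v)<\tau<\tau^+(v).
\]
\end{maintheorem}

In particular, if the Legendre transforms of a nontrivial ray have no Lelong
numbers, then its volume form is unbounded at every positive time.

\subsection{Density on Riemann surfaces}

In dimension one, monotonicity is the only requirement in
\eqref{eq:question} that has to be given up.

\begin{maintheorem}[Riemann surfaces]\label{thm:curves}
Let $(X,\omega)$ be a compact Riemann surface with a K\"ahler form. Then the
$C^{1,1}$ rays are dense in $(\cR,d_1^c)$. Moreover, there is a $C^{1,1}$
ray that is not approximable.
\end{maintheorem}

By Li's theorem, the latter ray has infinite K-energy slope, although its
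K-energy is finite at each time. We do not know whether $C^{1,1}$ rays are
dense when $n\ge2$.

\subsection{Mechanism and organization}

Xiao--Yao \cite[Section~2]{XiaoYao2026} study a geodesic segment through the
slopes of its concave family of rooftop envelopes. Comparison with harmonic
measure on a non-contact domain produces a corner in this family. The
geodesic then agrees with one envelope on an open subset of space-time, where
its spatial form degenerates.

We use this degeneracy to gain regularity. If a polar measure is switched on
inside an existing non-contact set, the family $\hat u_\tau$ acquires a
corner. Its size is bounded below by a Green potential, which we arrange to
be infinite on the polar set. Near that set the ray therefore stays on one
smooth envelope at each finite time. A few small atoms suffice to create the
required non-contact set, and this proves Theorem~\ref{thm:curves}.

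The first singularities of a ray have no earlier non-contact set to hide in.
Theorem~\ref{thm:lelong} shows that they must then carry Lelong numbers. A
ray lying above $u$ cannot create Lelong numbers that $u$ does not have, and
Theorem~\ref{thm:failure} follows.

Several other ideas are borrowed. The description of rays on a curve by
growing non-contact sets is the Hele-Shaw duality of Ross--Witt Nystr\"om
\cite{RWN2015}, who also obtained degenerate regions from it
\cite{RWN2019}. Xiao \cite{Xiao2026} used model potentials on $\mathbb P^1$
to disprove uniqueness for the initial value problem. Our second-difference
estimates follow the method of Bedford--Taylor \cite{BedfordTaylor1976}.
Lemma~\ref{lem:decay} is a stopping-time argument of John--Nirenberg type
\cite{JohnNirenberg1961}; for the BMO property of plurisubharmonic functions
see Brudnyi \cite{Brudnyi1999}.

Section~\ref{sec:toolbox} collects the facts on envelopes and proves the
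corner lemma. Theorem~\ref{thm:lelong} is proved in
Section~\ref{sec:obstruction}, Theorem~\ref{thm:failure} in
Section~\ref{sec:examples}, and Theorem~\ref{thm:curves} in
Section~\ref{sec:curves}.

\section{Toolbox for geodesic rays}\label{sec:toolbox}

We first state the results that we quote. We then locate the volume form of
a ray by means of its Legendre transform. The last subsection is special to
dimension one.

\subsection{Model potentials}

For $\varphi\in\PSH(X,\omega)$, the symbol $\omega_\varphi^n$ denotes the
non-pluripolar product, and $\vol(\varphi)$ is its total mass. The product is
multilinear and local in the plurifine topology, and all mixed masses are at
most $V$ \cite[Section~1]{BEGZ2010}. By Witt Nystr\"om
\cite{WittNystrom2019},
\begin{equation}\label{eq:monotone}
 \varphi\le\varphi'+C\quad\Longrightarrow\quad
 \vol(\varphi)\le\vol(\varphi').
\end{equation}
Let
\[
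 P[\varphi]=\bigl(\sup\{\chi\in\PSH(X,\omega):\chi\le0,\
 \chi-\varphi\text{ is bounded above}\}\bigr)^*.
\]
A potential $\psi$ is \emph{model} if $P[\psi]=\psi$. If
$\vol(\varphi)>0$, then $P[\varphi]$ is model and has the same mass as
$\varphi$ \cite[Sections~2--3]{DDL2018}. By \cite[Theorem~3.8]{DDL2018} and
\cite{DiNezzaTrapani2021}, a model potential satisfies
\begin{equation}\label{eq:contact}
 \omega_\psi^n=\mathbf1_{\{\psi=0\}}\,\omega^n .
\end{equation}
Writing $|E|=\int_E\omega^n$, we get $V-\vol(\psi)=|\{\psi<0\}|$. We call the
open set $\{\psi<0\}$ the \emph{non-contact set} of $\psi$.

\subsection{Legendre transforms and their slopes}

The next proposition is the Ross--Witt Nystr\"om correspondence
\cite{RWN2014,Darvas2017}, in the form of \cite[Section~3]{DarvasXia2022}.
Part (c) combines the energy formula of \cite[Theorem~3.7]{DarvasXia2022}
with the expression of $d_1$ for ordered potentials \cite{Darvas2015}.

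\begin{proposition}\label{prop:RWN}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For $u\in\cR$, the family $\hat u_\tau$ is concave and nonincreasing in
$\tau$. For $\tau<\tau^+(u)$ it consists of model potentials of positive
mass, and
\[
 u_t=\sup_{\tau<\tau^+(u)}(\hat u_\tau+t\tau).
\]
\item Let $(\psi_\tau)_{\tau<T}$, $T\in\R$, be a concave nonincreasing family
in $\PSH(X,\omega)$ that vanishes for $\tau\ll0$. There is a unique
$u\in\cR$ with $\tau^+(u)=T$ and $\hat u_\tau=P[\psi_\tau]$ for $\tau<T$.
\item If $u\le v$ in $\cR$, then, with the convention $\vol(-\infty)=0$,
\begin{equation}\label{eq:distance}
 d_1^c(u,v)=\frac1V\int_\R\bigl(\vol(\hat v_\tau)-\vol(\hat u_\tau)\bigr)\,d\tau .
\end{equation}
\end{enumerate}
\end{proposition}

In (b), we say that $u$ is \emph{generated} by $(\psi_\tau)_{\tau<T}$. Adding
$ct$ to a ray translates the parameter $\tau$ by $c$.

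The next lemma says that the mass lost by $\hat u_\tau$ is found, at time
$t$, where the Legendre transform decreases quickly.

\begin{lemma}\label{lem:mass}
Let $u\in\cR$, $t>0$ and $\tau<\sigma<\tau^+(u)$. Then
\[
 V-\vol(\hat u_\tau)\le
 \int_{\{\hat u_\sigma\le-t(\sigma-\tau)\}}\omega_{u_t}^n .
\]
\end{lemma}

\begin{proof}
Let $w$ be the upper semicontinuous regularization of
$\sup_{\tau\le s<\tau^+}(\hat u_s+ts)$. Then $w\le u_t$ and
$w\le\hat u_\tau+t\tau^+$. For $s\le\tau$ we have $\hat u_s+ts\le t\tau$.
Hence $w=u_t$ on the plurifine open set $\{u_t>t\tau\}$. Locality and
\eqref{eq:monotone} give
\[
 \int_{\{u_t>t\tau\}}\omega_{u_t}^n\le\vol(w)\le\vol(\hat u_\tau).
\]
The measure $\omega_{u_t}^n$ has total mass $V$. On $\{u_t\le t\tau\}$ we
have $\hat u_\sigma\le u_t-t\sigma\le-t(\sigma-\tau)$, and the lemma follows.
\end{proof}

\subsection{Green potentials and corners}\label{subsec:corner}

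In this subsection $n=1$. For the classical potential theory we refer to
\cite{Ransford1995}. A \emph{polar measure} is a finite positive measure
carried by a Borel polar set. Its mass is denoted by $\|\mu\|$, and $G_\mu$
denotes a quasi-subharmonic solution of $dd^cG_\mu=\mu-V^{-1}\|\mu\|\,\omega$.

For $\varphi\in\PSH(X,\omega)$, let $\mu(\varphi)$ be the restriction of the
measure $\omega+dd^c\varphi$ to $\{\varphi=-\infty\}$. The remaining part is
the non-pluripolar product, which charges no polar set. Thus $\mu(\varphi)$
depends affinely on $\varphi$, and $\vol(\varphi)=V-\|\mu(\varphi)\|$.
Moreover,
\begin{equation}\label{eq:polar-monotone}
 \varphi\le\varphi'+C\quad\Longrightarrow\quad\mu(\varphi)\ge\mu(\varphi').
\end{equation}
Indeed, let $\eta$ be the restriction of $\mu(\varphi')$ to a compact polar
set $E$. The function $\varphi'-G_\eta$ agrees almost everywhere with a
quasi-subharmonic function, so it is bounded above. Then $\varphi-G_\eta$ is
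bounded above and $\omega$-subharmonic off $E$, and it extends across $E$.
This gives $\mu(\varphi)\ge\eta$. Inner regularity proves
\eqref{eq:polar-monotone}.

For a polar measure with $\|\mu\|<V$, define
\[
 \psi[\mu]=P[G_\mu].
\]
This is a model potential of mass $V-\|\mu\|$. By \eqref{eq:polar-monotone}
and \eqref{eq:contact},
\begin{equation}\label{eq:obstacle}
 \omega+dd^c\psi[\mu]=\mu+\mathbf1_{\{\psi[\mu]=0\}}\,\omega .
\end{equation}
In particular $\psi[\mu]$ is continuous off the support of $\mu$. If
$\mu(\varphi)\ge\mu$, then $\varphi-G_\mu$ is bounded above. Therefore
\begin{equation}\label{eq:extremal}
 \varphi\in\PSH(X,\omega),\quad\varphi\le0,\quad\mu(\varphi)\ge\mu
 \quad\Longrightarrow\quad\varphi\le\psi[\mu].
\end{equation}
It follows that $\mu\mapsto\psi[\mu]$ is nonincreasing and concave.

The complement of a non-contact set $\Omega=\{\psi[\mu_0]<0\}$ has positive
area, so each component of $\Omega$ has a Green function. For a measure
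$\eta$ with compact support in $\Omega$, let $g_\eta\le0$ be its Green
potential in $\Omega$. It is the largest nonpositive subharmonic function on
$\Omega$ with $dd^cg_\eta\ge\eta$. The following comparison takes the place
of the harmonic-measure bound in the contact criterion of
\cite{XiaoYao2026}.

\begin{lemma}\label{lem:corner}
Let $\mu_0\le\mu$ and $\eta$ be polar measures with $\|\mu+\eta\|<V$. If
$\eta$ has compact support in $\Omega=\{\psi[\mu_0]<0\}$, then
\[
 \psi[\mu+\eta]\le\psi[\mu]+g_\eta\qquad\text{on }\Omega .
\]
\end{lemma}

\begin{proof}
On $\Omega$ we have $\psi[\mu]<0$, so $\omega+dd^c\psi[\mu]=\mu$ by
\eqref{eq:obstacle}. The difference $\psi[\mu+\eta]-\psi[\mu]$ is nonpositive,
and its $dd^c$ is at least $\eta$ on $\Omega$. Hence it is at most $g_\eta$
almost everywhere. An inequality between quasi-subharmonic functions that
holds almost everywhere holds everywhere.
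\end{proof}

An \emph{Evans measure} of a nonempty compact polar set $K$ is a finite
positive measure on $K$ whose local logarithmic potential is $-\infty$ at
every point of $K$. One exists by Evans's theorem
\cite[Section~5.5]{Ransford1995}, applied to finitely many compact pieces of
$K$ lying in coordinate discs. For a finite set $Z$, the measure
$\delta_Z=\sum_{p\in Z}\delta_p$ is an Evans measure.

We shall verify regularity by the following criterion.

\begin{lemma}\label{lem:semiconcave}
Let $f$ be $\omega$-subharmonic and locally bounded on a coordinate disc. If
\[
 f(z+h)+f(z-h)-2f(z)\le C|h|^2
\]
for all small $h\in\C$, then $f$ is locally $C^{1,1}$.
\end{lemma}

\begin{proof}
The distributional real Hessian of $f$ is bounded above, and its trace is
bounded below. Hence the Hessian is locally bounded. A quasi-subharmonic
function agrees with its continuous representative.
\end{proof}

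\section{The obstruction}\label{sec:obstruction}

We prove Theorem~\ref{thm:lelong} in three parts. First, we show that the
deep sublevel sets of a potential occupy a small fraction of its non-contact
set. The depth is measured in terms of a scale attached to the potential.
Second, we bound this scale by Lelong numbers. Finally, we combine the two
estimates with Lemma~\ref{lem:mass} and iterate.

Fix finitely many charts $z$ onto neighborhoods of $\{|z|\le3\}\subset\C^n$,
such that the unit balls cover $X$. For $|a|\le1$, let $\rho_a$ be a fixed
local potential of $\omega$ minus its first-order Taylor polynomial at $a$.
Choose $A\ge1$ so that, in every chart,
\[
 A^{-1}dd^c|z|^2\le\omega\le A\,dd^c|z|^2,\qquad
 |\rho_a(z)|\le A|z-a|^2 .
\]
For $\varphi\in\PSH(X,\omega)$ and $0<r\le1$, put
\[
 M_a^\varphi(r)=\max_{|z-a|\le r}(\varphi+\rho_a).
\]
This function is continuous in $(a,r)$, and it is nondecreasing and convex in
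$\log r$. The constants $C_1,C_2,\ldots$ below depend only on $\omega$ and the
charts.

\subsection{Decay of sublevel sets}

\begin{definition}
Let $\psi\in\PSH(X,\omega)$, $\psi\le0$, and $0<b\le1$. We say that $\psi$
\emph{has scale $b$} if, in every chart and for every $|a|\le1$,
\[
 \max_{|z-a|\le\sqrt b}\psi\ge-b .
\]
\end{definition}

\begin{lemma}\label{lem:decay}
There is $C_1\ge2$ such that, if $\psi$ has scale $b\le1/C_1$, then
\[
 |\{\psi\le-Kb\}|\le C_1e^{-K/C_1}\,|\{\psi<0\}|
 \qquad\text{for all }K\ge C_1 .
\]
\end{lemma}

\begin{proof}
It suffices to work in one chart with Lebesgue measure. Let $R=\sqrt b$, and
assume $13R\le1$. With $A_1=169A$, we have $|\rho_a|\le A_1b$ on $B(a,13R)$.
Put $L=A_1+2$ and assume $K>L$.

Take $|a|\le1$ with $\psi(a)\le-Kb$, and write $M=M_a^\psi$. Then
\[
 M(0^+)\le-Kb,\qquad M(R)\ge-(A_1+1)b,\qquad M(13R)\le A_1b .
\]
So there is $r=r(a)\in(0,R)$ with $M(r)=-Lb$. On $B(a,r)$ we have
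$\psi\le-2b$, and hence
\begin{equation}\label{eq:ball-inside}
 B(a,r)\subset\{\psi<0\}.
\end{equation}
Convexity in $\log r$ gives
\[
 M(13r)-M(r)\le M(13R)-M(R)\le(2A_1+1)b .
\]
Choose $y$ with $|y-a|\le r$ at which $M(r)$ is attained. The function
\[
 f=\frac{\psi+\rho_a+Lb}{(2A_1+2)b}
\]
is plurisubharmonic on $B(y,12r)$, with $f<1$ and $f(y)=0$. By
\cite[Theorem~4.4.5]{Hormander1990}, such a function satisfies
$\int_{B(y,6r)}e^{-f}\le C_nr^{2n}$, where $C_n$ depends only on $n$. Now
$B(a,5r)\subset B(y,6r)$, and $f\le1-K/(2A_1+2)$ at the points of this ball
where $\psi\le-Kb$. Thus
\begin{equation}\label{eq:ball-decay}
 \operatorname{Leb}\bigl(\{\psi\le-Kb\}\cap B(a,5r)\bigr)
 \le C_n\,e^{1-K/(2A_1+2)}\,r^{2n}.
\end{equation}

Vitali's covering lemma gives disjoint balls $B(a_j,r(a_j))$ whose fivefold
enlargements cover $\{\psi\le-Kb\}\cap\{|z|\le1\}$. Sum
\eqref{eq:ball-decay} over $j$ and use \eqref{eq:ball-inside}.
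\end{proof}

\subsection{The scale of a model potential}

If $\psi$ is model, a ball of volume larger than $V-\vol(\psi)$ meets
$\{\psi=0\}$. Hence there is $C_2$ such that
\begin{equation}\label{eq:scale-mass}
 \psi\text{ has scale }C_2\bigl(V-\vol(\psi)\bigr)^{1/n}
\end{equation}
whenever this number lies in $(0,1]$. The second bound on the scale comes
from gluing in a local competitor.

\begin{lemma}\label{lem:scale-lelong}
Let $\varphi\in\PSH(X,\omega)$ and $\ell>\sup_X\nu(\varphi,\cdot)$. There is
$s_0>0$ such that, for $0<s\le s_0$, every model potential $\psi\ge s\varphi$
has scale $A\ell s$.
\end{lemma}

\begin{proof}
Write $M_a=M_a^\varphi$. The quotient $(M_a(1)-M_a(r))/\log r^{-2}$ is
continuous in $a$ and decreases to $\nu(\varphi,a)<\ell$ as $r\downarrow0$.
By compactness, it is less than $\ell$ at some $r=r_0<1$, for all $|a|\le1$
and all charts. Convexity then gives
\begin{equation}\label{eq:slope}
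 M_a(R)-M_a(r)\le\ell\log(R^2/r^2),\qquad 0<r\le R\le r_0 .
\end{equation}

Let $r^2=A\ell s$, with $s$ so small that $r<r_0/2$. On $B(a,r_0)$ define
\[
 \chi=s\bigl(\varphi+\rho_a-M_a(r)\bigr)-A^{-1}|z-a|^2 .
\]
This function is $\omega$-plurisubharmonic. It is nonpositive for
$|z-a|\le r$. For $R=|z-a|\ge r$, inequality \eqref{eq:slope} gives
\[
 \chi\le s\ell R^2/r^2-R^2/A=0 .
\]
On the shell $r_0/2\le|z-a|<r_0$,
\[
 \chi\le s\varphi+s\bigl(A-M_a(r_0)+\ell\log(r_0^2/r^2)\bigr)
        -\frac{r_0^2}{4A}.
\]
Since $s\log(1/s)\to0$, we have $\chi\le s\varphi\le\psi$ on this shell for
small $s$, uniformly in $a$.

Thus $\max\{\psi,\chi\}$, extended by $\psi$, is a nonpositive
$\omega$-plurisubharmonic function on $X$. It exceeds $\psi$ by a bounded
amount, because $\chi\le s\varphi+\mathrm{const}$. As $\psi$ is model, it
follows that $\chi\le\psi$. Hence
\[
 \max_{|z-a|\le r}\psi\ge\max_{|z-a|\le r}\chi\ge-r^2/A\ge-r^2 .\qedhere
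\]
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:lelong}]
\emph{Step 1. Choice of the scale.}
Translate so that $\tau^-(v)=0$, and fix $0<\tau<\tau^+(v)$. Let
$\ell>\sup_X\nu(\hat v_\tau,\cdot)$. For $0<\sigma\le\tau$, put
\[
 F(\sigma)=V-\vol(\hat v_\sigma)=|\{\hat v_\sigma<0\}|.
\]
This function is positive and nondecreasing. Concavity and $\hat v_0=0$ give
$\hat v_\sigma\ge(\sigma/\tau)\hat v_\tau$. By \eqref{eq:scale-mass} and
Lemma~\ref{lem:scale-lelong}, there is $\sigma_0\in(0,\tau)$ such that, for
$0<\sigma\le\sigma_0$, the potential $\hat v_\sigma$ has scale
\begin{equation}\label{eq:b}
 b(\sigma)=\min\bigl\{A\ell\sigma/\tau,\ C_2F(\sigma)^{1/n}\bigr\}\le1/C_1 .
\end{equation}

\emph{Step 2. Halving the lost mass.}
Let
\[
 K=C_1\log(2C_1\Lambda),\qquad\theta=\frac{KA\ell}{t\tau}.
\]
We claim that $\theta\ge1-2^{-1/n}$. In proving this we may assume
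$\theta<1$. For $0<\sigma\le\sigma_0$, set $\sigma'=\sigma-Kb(\sigma)/t$.
Then $\sigma'\ge(1-\theta)\sigma>0$. Lemma~\ref{lem:mass}, the bound
\eqref{eq:bv} and Lemma~\ref{lem:decay} give
\[
 F(\sigma')\le\Lambda\,|\{\hat v_\sigma\le-Kb(\sigma)\}|
 \le\Lambda C_1e^{-K/C_1}F(\sigma)=\tfrac12F(\sigma).
\]

\emph{Step 3. Comparison of two rates.}
Define $\sigma_{k+1}=\sigma_k'$. Then
\[
 \sigma_k\ge(1-\theta)^k\sigma_0,\qquad F(\sigma_k)\le2^{-k}V .
\]
Since $F$ is positive and nondecreasing on $(0,\tau]$, the second inequality
forces $\sigma_k\to0$. The second entry in \eqref{eq:b} now gives
\[
 \sigma_k=\frac Kt\sum_{j\ge k}b(\sigma_j)
 \le\frac{KC_2V^{1/n}}{t\,(1-2^{-1/n})}\,2^{-k/n}.
\]
Letting $k\to\infty$, we obtain $1-\theta\le2^{-1/n}$, as claimed.
Therefore
\[
 \ell\ge\frac{(1-2^{-1/n})\,t\tau}{AC_1\log(2C_1\Lambda)} .
\]
Let $\ell$ decrease to $\sup_X\nu(\hat v_\tau,\cdot)$.
\end{proof}

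\section{The counterexamples}\label{sec:examples}

We first construct a potential that loses mass without having Lelong numbers.
We then insert it at the beginning of the Legendre transform of an arbitrary
ray.

\subsection{A potential without Lelong numbers}

Let $r_k=e^{-4^k}$, and consider the Cantor set
\[
 E=\Bigl\{\sum_{k\ge1}d_kr_k:d_k\in\{0,1\}\Bigr\}\subset\C .
\]
Let $\eta_E$ be the probability measure on $E$ for which the digits are
independent and uniformly distributed. It has no atoms. Put
\[
 G(z)=\int\log|z-w|^2\,d\eta_E(w).
\]
For $z\in E$, the points whose first digit different from that of $z$ is the
$k$-th have measure $2^{-k}$. They lie within $2r_k$ of $z$. Hence
$G(z)\le\sum_k2^{1-k}\log(2r_k)=-\infty$. So $E$ is polar, $G$ is harmonic
off $E$, and $G$ is continuous with values in $[-\infty,\infty)$.

\begin{lemma}\label{lem:seed}
There is $\varphi\in\PSH(X,\omega)$, $\varphi\le0$, whose Lelong numbers all
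vanish and which satisfies $\vol(s\varphi)<V$ for $0<s\le1$.
\end{lemma}

\begin{proof}
On $\C^n$, let $\varphi_0(z)=\max_jG(z_j)$. Its pole set is $E^n$. It has no
Lelong numbers, since $\varphi_0\ge G(z_1)$ and $\eta_E$ has no atoms.

Near a point outside $E^n$, the function $\varphi_0$ is the maximum of at
most $n$ pluriharmonic functions. After one of them is subtracted, it depends
on at most $n-1$ holomorphic functions. Thus $(dd^c\varphi_0)^n=0$ off
$E^n$. Also, $\varphi_0-\log\max_j|z_j|^2$ is bounded near infinity.
Consequently $(dd^c\max\{\varphi_0,-k\})^n$ has total mass one, and it is
carried by the compact set $N_k=\{\varphi_0\le-k\}$.

Choose $R$ with $E^n\subset\{|z|<R\}$. For large $B$, define a
plurisubharmonic function $\varphi_1$ by
\[
 \varphi_1=
 \begin{cases}
 \varphi_0,&|z|\le R,\\
 \max\{\varphi_0,B(|z|^2-2R^2)\},&R\le|z|\le2R,\\
 B(|z|^2-2R^2),&|z|\ge2R.
 \end{cases}
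\]
Identify $\{|z|<4R\}$ with a coordinate ball in $X$. Let $\chi$ be a smooth
cutoff with compact support in this ball, equal to one for $|z|\le3R$. For
small $\gamma>0$, the function $\varphi=\gamma\chi\varphi_1$, extended by
zero, is $\omega$-plurisubharmonic.

For large $k$, replace $\varphi_0$ by $-k$ on $N_k$ in the definition of
$s\varphi$. The resulting bounded potential has total mass $V$. It equals
$s\varphi$ off $N_k$, and it puts mass at least $(s\gamma)^n$ on $N_k$. The
sets $N_k$ decrease to $E^n$, so $\vol(s\varphi)\le V-(s\gamma)^n$. Finally,
subtract a constant to arrange $\varphi\le0$.
\end{proof}

\subsection{Perturbing a given ray}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
\emph{Step 1. The perturbed ray.}
Let $u\in\cR$, and translate so that $\tau^-(u)=1$. Write $T=\tau^+(u)\ge1$.
With $\varphi$ from Lemma~\ref{lem:seed} and $0<\eps<1$, define
\[
 \psi_\tau=(1-\eps)\hat u_\tau+\eps\,\frac{\tau_+}{T}\,\varphi,
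 \qquad\tau<T,
\]
where $\tau_+=\max\{\tau,0\}$. This is a concave nonincreasing family in
$\PSH(X,\omega)$, and it vanishes for $\tau\le0$. Let $u^\eps$ be the ray it
generates.

Let $w^\eps$ be generated by $((1-\eps)\hat u_\tau)_{\tau<T}$. It lies above
both $u$ and $u^\eps$. Multilinearity gives
\[
 \vol\bigl((1-\eps)\hat u_\tau\bigr)\le\vol(\hat u_\tau)+n\eps V,\qquad
 \vol(\psi_\tau)\ge\vol(\hat u_\tau)-n\eps V .
\]
All these masses equal $V$ for $\tau\le0$. By \eqref{eq:distance},
\[
 d_1^c(u,u^\eps)\le d_1^c(u,w^\eps)+d_1^c(w^\eps,u^\eps)\le3n\eps T .
\]

\emph{Step 2. Regular rays above $u^\eps$.}
Let $v\in\cR_{\rm bv}$ with $v\ge u^\eps$. Then $\tau^+(v)\ge T\ge1$. For
$\tau<1$ we have $\hat v_\tau\ge\psi_\tau=\eps\tau_+\varphi/T$, so
$\hat v_\tau$ has no Lelong numbers. Theorem~\ref{thm:lelong} therefore
forces $\tau^-(v)\ge1$. That is, $\hat v_\tau=0$ for $\tau\le1$. By
\eqref{eq:distance} and Lemma~\ref{lem:seed},
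\[
 d_1^c(u^\eps,v)\ge\frac1V\int_0^1
 \bigl(V-\vol(\eps\tau\varphi/T)\bigr)\,d\tau>0 .
\]
The right side does not depend on $v$. This proves the density statement.

\emph{Step 3. Decreasing sequences.}
Suppose that a sequence $u^k$ satisfies \eqref{eq:question} for a ray $u$.
The function $t\mapsto d_1(u^k_t,u_t)$ is convex and vanishes at zero
\cite{DarvasLu2020}, so it is at most $t\,d_1^c(u^k,u)$. Hence $u_t^k\to u_t$
in $L^1$ for each $t$. Since the sequence decreases, $u^k\ge u$. As
$u^k\in\cR_{\rm bv}$, the infimum in the theorem is then zero.
\end{proof}

\section{\texorpdfstring{$C^{1,1}$}{C1,1} rays on Riemann surfaces}
\label{sec:curves}

In this section $n=1$. We generate a ray from potentials
$\psi[\lambda_\tau]$, where $\lambda_\tau$ is a convex nondecreasing family
of polar measures. Convexity and monotonicity are understood with respect to
the order of measures. Two estimates are needed. The first treats atoms that
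appear in the contact set. The second treats polar measures that grow inside
an existing non-contact set.

\subsection{Growth from atoms}

The next lemma concerns the deformation to the normal cone of a finite set,
so it is a case of the regularity results in \cite{PhongSturm2010,CTW2018}.
We give a direct proof in our notation.

\begin{lemma}\label{lem:atoms}
Let $Z\subset X$ be a nonempty finite set. For all sufficiently small
$s_0>0$, the function
\[
 f_t=\sup_{0\le s\le s_0}\bigl(\psi[s\delta_Z]+ts\bigr)
\]
belongs to $C^{1,1}(X)$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Choose disjoint closed coordinate discs $\{|z|\le1\}$ centered at the points
of $Z$. On each, let $0\le\chi\le1$ be a smooth cutoff with compact support
in $\{|z|<1/2\}$, equal to one for $|z|\le1/4$. Expressions containing the
factor $\chi$ are summed over the discs and extended by zero.

For small $s$, the function $s\chi\log|z|^2$ is a competitor in
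\eqref{eq:extremal}. So $\psi[s\delta_Z]=0$ outside the half-discs. The
maximum principle gives $\psi[s\delta_Z]\le s\log|z|^2+C$ on each disc, with
$C$ independent of $s$.

For $y\in\C$, $0<|y|<1$, put $t=-\log|y|^2$ and $W(x,y)=f_t(x)-s_0t$. By
Proposition~\ref{prop:RWN}, $f_t$ is a ray. Thus $W$ is
$\pi_X^*\omega$-plurisubharmonic. It satisfies
$s_0\log|y|^2\le W\le0$ and vanishes outside the half-discs. On each disc,
\begin{equation}\label{eq:W-pole}
 W\le s_0\log(|z|^2+|y|^2)+C .
\end{equation}
Let $\Theta=\omega+dd^c|y|^2$ and
\[
 L=s_0\chi\log(|z|^2+|y|^2)+|y|^2-2 .
\]
For small $s_0$, we have $L\le0$ and $\omega+dd^cL\ge\frac12\Theta$.

For $|h|\le1/8$, define
\[
 W_h(z,y)=\tfrac12\bigl(W(z+hy,y)+W(z-hy,y)\bigr)
\]
on the discs $\{|z|<3/4\}$, and extend it by zero. If $\rho$ is a local
potential of $\omega$, then $\frac12(\rho(z+hy)+\rho(z-hy))-\rho(z)$ is
$O(|h|^2)$ in $C^2$. Hence $\omega+dd^cW_h\ge-C'|h|^2\Theta$. For small $h$
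and $\kappa=2C'|h|^2$, the function
\[
 H=(1-\kappa)W_h+\kappa L
\]
is therefore nonpositive and $\pi_X^*\omega$-plurisubharmonic. Near $Z$ it
satisfies \eqref{eq:W-pole}, with another constant.

We claim that $H\le W$. Let $H_t(x)=\max_{|y|^2=e^{-t}}H(x,y)$, which is
convex in $t$. For $s\le s_0$, put
\[
 \hat H_s=\inf_{t>0}\bigl(H_t+(s_0-s)t\bigr)\le0 .
\]
By Kiselman's minimum principle \cite{Kiselman1978}, $\hat H_s$ is
$\omega$-subharmonic or identically $-\infty$. Taking $e^{-t}=|z|^2$ shows
that $\hat H_s\le s\log|z|^2+C$ near $Z$. So $\hat H_s\le\psi[s\delta_Z]$ for
$0\le s\le s_0$, by \eqref{eq:extremal}.

Fix $x$ and $t>0$. Since $H_t\le0$ is convex on $(0,\infty)$, the function
$H_t(x)+s_0t$ has a supporting slope $s\le s_0$ at $t$. For this slope,
\[
 H_t(x)+s_0t=\hat H_s(x)+st\le f_t(x).
\]
When $s<0$, the last inequality follows from $\hat H_s\le0\le f_t$. This
proves the claim.

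For fixed $y\ne0$, both $W$ and $L$ are bounded. The claim gives
$W_h\le W+C_y|h|^2$, and Lemma~\ref{lem:semiconcave} applies on the discs.
Outside the half-discs $f_t$ is constant, and $f_0=0$.
\end{proof}

\subsection{Growth inside the non-contact set}

\begin{proposition}\label{prop:hidden}
Let $K$ be a nonempty compact polar set with an Evans measure $e$. Let
$\alpha<\beta<\beta'$ and $c>0$. Let
$(\lambda_\tau)_{\alpha\le\tau\le\beta'}$ be positive measures on $K$, of mass
less than $V$, such that
\begin{equation}\label{eq:strong-convex}
 \tau\longmapsto\lambda_\tau-c\bigl((\tau-\alpha)+(\tau-\alpha)^2\bigr)e
 \quad\text{is convex and nondecreasing}.
\end{equation}
Write $\psi_\tau=\psi[\lambda_\tau]$, and suppose that $\psi_\alpha<0$ on $K$.
Then, for every $t\ge0$, the function
\[
 \max_{\alpha\le\tau\le\beta}(\psi_\tau+t\tau)-(\psi_\alpha+t\alpha)
\]
on $X\setminus K$ vanishes near $K$ and extends by zero to a function in
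$C^{1,1}(X)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The corner.}
Let $g$ be the Green potential of $e$ in $\Omega=\{\psi_\alpha<0\}$. It is
upper semicontinuous and equals $-\infty$ on $K$. By \eqref{eq:strong-convex},
$\lambda_\tau\ge\lambda_\alpha+c(\tau-\alpha)e$. Lemma~\ref{lem:corner} gives
\begin{equation}\label{eq:corner}
 \psi_\tau\le\psi_\alpha+c(\tau-\alpha)g\qquad\text{on }\Omega .
\end{equation}
On the neighborhood $\{cg<-t\}$ of $K$, the maximum in the statement is
therefore attained at $\tau=\alpha$. This proves the vanishing near $K$.

\emph{Step 2. Estimates near $K$.}
Let $\tau\pm\sigma\in[\alpha,\beta]$. By \eqref{eq:strong-convex},
$\frac12(\lambda_{\tau+\sigma}+\lambda_{\tau-\sigma})\ge\lambda_\tau+c\sigma^2e$.
Concavity of $\psi[\,\cdot\,]$ and Lemma~\ref{lem:corner} give
\begin{equation}\label{eq:strong-concave}
 \tfrac12(\psi_{\tau+\sigma}+\psi_{\tau-\sigma})\le\psi_\tau+c\sigma^2g
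 \qquad\text{on }\Omega .
\end{equation}
Concavity on the larger interval $[\alpha,\beta']$ also gives
\begin{equation}\label{eq:lipschitz}
 |\psi_{\tau+\sigma}-\psi_{\tau-\sigma}|
 \le\frac{2|\sigma|\,|\psi_{\beta'}|}{\beta'-\beta}
 \qquad\text{on }X\setminus K .
\end{equation}
In particular, $\psi_\tau(x)$ is jointly continuous on
$[\alpha,\beta]\times(X\setminus K)$.

Choose an open neighborhood $N$ of $K$ with $\overline N\subset\{g<-1\}$. The
constants $C$ below may depend on $N$, but not on $\tau$ or $\sigma$. On
$\Omega\setminus K$ we have $\omega+dd^c\psi_\tau=0$ by \eqref{eq:obstacle}.
So the functions $\psi_\tau$ are uniformly bounded in $C^2$ near
$\partial N$. Their differences are harmonic there, and \eqref{eq:lipschitz}
gives
\begin{equation}\label{eq:gradient}
 |\nabla(\psi_{\tau+\sigma}-\psi_{\tau-\sigma})|\le C|\sigma|
 \qquad\text{on }\partial N .
\end{equation}

\emph{Step 3. Second differences.}
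Fix $p\in K$, and let $\xi$ be a holomorphic vector field on
$X\setminus\{p\}$. For small $h\in\C$, its complex flow $\Phi_h$ is defined
near $X\setminus N$ and maps this set away from $K$. Put
\[
 S=\tfrac12\bigl(\psi_{\tau+\sigma}\circ\Phi_h+
                 \psi_{\tau-\sigma}\circ\Phi_{-h}\bigr).
\]
On $\partial N$, Taylor's formula, \eqref{eq:strong-concave} and
\eqref{eq:gradient} give
\[
 S-\psi_\tau\le-c\sigma^2+C|h||\sigma|+C|h|^2\le C|h|^2 .
\]
The first-order terms in $h$ cancel in
$\frac12(\Phi_h^*\omega+\Phi_{-h}^*\omega)$. So we can choose $\kappa=C|h|^2$
with
\[
 \tfrac12(1-\kappa)(\Phi_h^*\omega+\Phi_{-h}^*\omega)\le\omega
 \qquad\text{on }X\setminus N .
\]
The function $D=(1-\kappa)S-\psi_\tau$ is continuous on $X\setminus N$. It is
subharmonic on $\{\psi_\tau<0\}\setminus\overline N$, where
$dd^c\psi_\tau=-\omega$. It is nonpositive on $\{\psi_\tau=0\}$, and at most
$C|h|^2$ on $\partial N$. The maximum principle gives $D\le C|h|^2$. Since
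$S$ is bounded,
\begin{equation}\label{eq:joint}
 \tfrac12\bigl(\psi_{\tau+\sigma}\circ\Phi_h+
               \psi_{\tau-\sigma}\circ\Phi_{-h}\bigr)
 \le\psi_\tau+C|h|^2\qquad\text{on }X\setminus N .
\end{equation}

\emph{Step 4. Regularity.}
Let $f_t=\max_{\alpha\le\tau\le\beta}(\psi_\tau+t\tau)$. It is continuous and
$\omega$-subharmonic on $X\setminus K$. Add $t\tau$ to \eqref{eq:joint}, and
maximize over $\tau+\sigma$ and $\tau-\sigma$ independently. This gives
\[
 \tfrac12(f_t\circ\Phi_h+f_t\circ\Phi_{-h})\le f_t+C|h|^2
 \qquad\text{on }X\setminus N .
\]
Taking $\tau=\alpha$ and $\sigma=0$ in \eqref{eq:joint} gives the same
inequality for $\psi_\alpha$.

Given $x\notin K$, choose $N$ with $x\notin\overline N$. By the
Riemann--Roch theorem, we can take $\xi$ with $\xi(x)\ne0$. In a coordinate
near $x$ with $\xi=\partial/\partial z$, we have $\Phi_h(z)=z+h$.
Lemma~\ref{lem:semiconcave} shows that $f_t$ and $\psi_\alpha$ are $C^{1,1}$
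near $x$. Together with Step~1, this proves the proposition.
\end{proof}

\subsection{Assembling the ray}

\begin{proposition}\label{prop:assemble}
Let $T>1$, and let
\[
 \nu_\tau=\sum_j(\tau-a_j)_+\,\eta_j
\]
be a finite sum, where $a_j\ge1$ and the $\eta_j$ are positive measures on a
nonempty compact polar set $K$. Suppose $\|\nu_T\|<V$. For every $\gamma>0$
there is a $C^{1,1}$ ray $v$ with $\tau^+(v)=T$ and
$\hat v_\tau=\psi[\lambda_\tau]$ for $\tau<T$, where
\[
 \lambda_\tau=0\quad(\tau\le0),\qquad
 \lambda_\tau\ge\nu_\tau,\qquad\|\lambda_\tau-\nu_\tau\|<\gamma .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Covering $K$ by a small non-contact set.}
For small $r>0$, let $Z\subset K$ be a maximal $r$-separated set for the
distance of $\omega$. The discs of radius $r/2$ around its points are
disjoint and lie in the $r$-neighborhood of $K$. Since $K$ is compact and has
area zero,
\begin{equation}\label{eq:few}
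 r^2\,\#Z\longrightarrow0\qquad\text{as }r\to0 .
\end{equation}

Use the charts of Section~\ref{sec:obstruction}. Each point of $K$ satisfies
$|z-p|\le R$ for some $p\in Z$, where $R$ is a fixed multiple of $r$. Let
$\eps=5AR^2$. The function $\psi[\eps\delta_Z]$ is nonpositive and has Lelong
number $\eps$ at $p$. The maximum principle gives
\[
 \psi[\eps\delta_Z]+\rho_p\le\eps\log\frac{|z-p|^2}{4R^2}+4AR^2
 \qquad\text{for }|z-p|\le2R .
\]
For $|z-p|\le R$, this gives $\psi[\eps\delta_Z]\le\eps(1-\log4)<0$. Thus
\begin{equation}\label{eq:covered}
 \psi[\eps\delta_Z]<0\qquad\text{on }K .
\end{equation}

\emph{Step 2. The family of measures.}
Fix an Evans measure $e$ of $K$, independent of $r$. For $0<a<1$, let
\[
 \lambda_\tau=\nu_\tau
 +\eps\bigl(\tau_++(\tau-a)_+^2\bigr)\delta_Z
 +\eps\bigl((\tau-1)_++(\tau-1)_+^2\bigr)e .
\]
By \eqref{eq:few}, we can fix $r$ so small that
\[
 \|\lambda_T-\nu_T\|<\min\{\gamma,V-\|\nu_T\|\}
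\]
for all such $a$. Then fix $a$ so small that Lemma~\ref{lem:atoms} applies
with $s_0=\eps a$.

The family $\lambda_\tau$ is convex and nondecreasing. Hence
$\psi_\tau=\psi[\lambda_\tau]$ is a concave nonincreasing family of model
potentials. Let $v$ be the ray generated by $(\psi_\tau)_{\tau<T}$.

\emph{Step 3. Regularity.}
For an interval $I$, write $f_t^I=\sup_{\tau\in I}(\psi_\tau+t\tau)$. On
$X\setminus K$, concavity in $\tau$ gives the identity
\begin{equation}\label{eq:three}
 v_t=f_t^{[0,a]}
 +\bigl(f_t^{[a,1]}-\psi_a-ta\bigr)
 +\bigl(f_t^{[1,T]}-\psi_1-t\bigr).
\end{equation}
Each of the three terms extends to a $C^{1,1}$ function on $X$.
\begin{itemize}[leftmargin=*]
\item On $[0,a]$ we have $\lambda_\tau=\eps\tau\delta_Z$. Apply
Lemma~\ref{lem:atoms} at time $t/\eps$.
\item On $[a,1]$ we have $\lambda_\tau=\eps(\tau+(\tau-a)^2)\delta_Z$. Extend
this formula slightly beyond $\tau=1$, and apply
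Proposition~\ref{prop:hidden} to the set $Z$ and the measure $\delta_Z$.
Here $\psi_a=-\infty$ on $Z$.
\item On $[1,T]$, apply Proposition~\ref{prop:hidden} to $K$ and $e$. The
masses remain below $V$ slightly beyond $T$. Since
$\lambda_1\ge\eps\delta_Z$, we have $\psi_1<0$ on $K$ by \eqref{eq:covered}.
\end{itemize}
Thus the $\omega$-subharmonic function $v_t$ agrees almost everywhere, and
hence everywhere, with a $C^{1,1}$ function.
\end{proof}

\begin{remark}[The degenerate region]
Near a point of $K\setminus Z$, the left derivative of
$\tau\mapsto\psi_\tau$ at $\tau=1$ is at least $-m$ for some constant $m$, by
\eqref{eq:lipschitz} on $[a,1]$. The right derivative is at most $\eps g$, by
\eqref{eq:corner}. Hence, near this point,
\[
 v_t=\psi_1+t,\qquad\omega+dd^cv_t=0\qquad\text{when }m<t<-\eps g .
\]
This is a degenerate region of the kind found in \cite{XiaoYao2026}. On
$K\setminus Z$ its time interval is infinite, so the measures $\eta_j$ cause
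no loss of regularity there.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
\emph{Step 1. Piecewise linear approximation.}
Trivial rays are smooth. Let $u\in\cR$ be nontrivial, and translate so that
$\tau^-(u)=1<T=\tau^+(u)$. For $\tau<T$, put $\mu_\tau=\mu(\hat u_\tau)$. By
\eqref{eq:polar-monotone} and concavity of $\hat u_\tau$, this family is
convex and nondecreasing. It vanishes for $\tau\le1$, and $\|\mu_\tau\|<V$.

Let $N\ge2$, $d=(T-1)/N$ and $\tau_j=1+jd$. The measures
\[
 \eta_j=d^{-1}(\mu_{\tau_{j+1}}-2\mu_{\tau_j}+\mu_{\tau_{j-1}}),
 \qquad0\le j\le N-2,
\]
are positive and polar. The family
$\nu^0_\tau=\sum_j(\tau-\tau_{j+1})_+\eta_j$ is the piecewise linear
interpolation of $\mu_\tau$, delayed by $d$. Therefore
\[
 \mu_{\tau-d}\le\nu_\tau^0\le\mu_\tau\quad(\tau<T),\qquad
 \nu^0_T=\mu_{T-d}.
\]
In particular, $\int_1^T\|\mu_\tau-\nu^0_\tau\|\,d\tau\le dV$. Restrict the
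$\eta_j$ to a nonempty compact polar set that carries almost all of their
mass. We obtain a family $\nu_\tau\le\mu_\tau$ as in
Proposition~\ref{prop:assemble}, with
\[
 \int_1^T\|\mu_\tau-\nu_\tau\|\,d\tau\le2dV .
\]

\emph{Step 2. Density.}
Let $v$ be the $C^{1,1}$ ray given by Proposition~\ref{prop:assemble}. Let
$w$ be the ray generated by $(\psi[\nu_\tau])_{\tau<T}$. By
\eqref{eq:extremal}, $w$ lies above both $u$ and $v$. Formula
\eqref{eq:distance} gives
\[
 d_1^c(u,v)\le d_1^c(u,w)+d_1^c(w,v)\le2d+\gamma T/V .
\]
Both terms can be made arbitrarily small.

\emph{Step 3. A $C^{1,1}$ ray that is not approximable.}
After scaling, $\omega$ lies in an integral class. A ray is approximable
exactly when its Legendre transforms are $\mathcal I$-model
\cite{DarvasXia2022}; see also \cite[Section~4]{Darvas2026}. An
$\mathcal I$-model potential $\psi$ dominates every nonpositive
$\omega$-subharmonic function whose positive multiples have the same
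multiplier ideals as those of $\psi$.

Place the Cantor set $E$ of Section~\ref{sec:examples} in a coordinate disc.
Apply Proposition~\ref{prop:assemble} with $T=2$ and
$\nu_\tau=\frac V2(\tau-1)_+\eta_E$. For $1<\tau<2$, the atomic part
$\lambda_\tau^{\rm at}$ of $\lambda_\tau$ has smaller mass than
$\lambda_\tau$. The potentials $\psi[\lambda_\tau^{\rm at}]$ and
$\hat v_\tau=\psi[\lambda_\tau]$ have the same Lelong numbers. In dimension
one, these numbers determine the multiplier ideals of all multiples. But
$\vol(\psi[\lambda_\tau^{\rm at}])>\vol(\hat v_\tau)$, so $\hat v_\tau$ does
not dominate $\psi[\lambda_\tau^{\rm at}]$, by \eqref{eq:monotone}. Thus
$\hat v_\tau$ is not $\mathcal I$-model, and $v$ is not approximable.
\end{proof}

\end{document}
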